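\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{open}[thm]{Open problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\Pc}{\mathcal P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Real Frieze Patterns and Theta Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
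\maketitle

\begin{abstract}
We determine the topology of the variety of real tame $\SL_k$-friezes of period $n$, for all coprime $k$ and $n$. It is homeomorphic to a smooth \emph{complex} variety, whose points are the theta characteristics on the plane curves $y^k=z^{n-k}+\cdots$. Every component is simply connected, the integral homology is free and lies in even degrees, and we give all the Betti numbers. The same is done for real Lagrangian configurations in every dimension. For real symplectic $2$-friezes of even width $w$, the nonzero Betti numbers are $w+1,w-3,w-7,\ldots$.
\end{abstract}

\section{Introduction}

Coxeter's friezes \cite{Cox} and their generalizations are coordinate systems on moduli spaces. The triality of \cite{MGOST} identifies tame $\SL_k$-friezes of period $n$ with superperiodic difference equations and, when $k$ and $n$ are coprime, with projective $n$-gons. Morier-Genoud \cite{MG} extended it to the symplectic group in dimension $4$. Her symplectic $2$-friezes parametrize the Lagrangian configurations of Conley and Ovsienko \cite{CoOv}, which are discrete Legendrian curves.

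A basic question about these moduli spaces is their topology. Over the complex numbers, Galashin and Lam \cite{GL} expressed the cohomology of the variety of $\SL_k$-friezes, in the coprime case, by rational $q,t$-Catalan numbers. Over the real numbers much less is known. The connected components can be counted by cluster methods \cite{GSV,SSVZ}, and homotopy types of some related intersections of real Bruhat cells have been computed in low rank \cite{AS}. To our knowledge, the higher homology of the real frieze varieties has not been determined.

We solve this problem for every $k$ and every period coprime to $k$. A real frieze turns out to be the same thing as a complex plane curve with a theta characteristic. The space of these pairs has a circle action, which is not visible on the friezes. Its Hamiltonian is a Morse function with even indices only, and its critical points are the friezes with constant rows.

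The strategy is the one introduced by Hitchin \cite{Hit} for real representations of surface groups. As a bijection, our correspondence is a real form of the wild nonabelian Hodge correspondence \cite{BB,Moc1,Sab}. The relevant complex Higgs moduli spaces and their fixed points appear in \cite{BBMY,FN}. Convex polygons were related to polynomial differentials in \cite{HTTW} for $k=2$ and in \cite{DW} for $k=3$. We need all the components, and we need a homeomorphism, so we give a direct proof starting from a few standard analytic results.

Section~\ref{main} states the results and Section~\ref{exs} illustrates them. Section~\ref{theta} studies the variety of theta characteristics. Section~\ref{forward} attaches a polygon to a theta characteristic, and Section~\ref{back} goes in the opposite direction. The theorems are deduced in Section~\ref{proofs}, and Section~\ref{further} lists open questions. Appendix~\ref{app} collects the analytic results that we quote.

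\section{Main results}\label{main}

Throughout the paper, $k,m\ge2$ are coprime integers, and
\[
n=k+m,\qquad \delta=\tfrac12(k-1)(m-1).
\]

\subsection{Real friezes and polygons}\label{poly}

Let $X_{k,n}$ be the variety of real tame $\SL_k$-friezes of width $m-1$. By \cite{MGOST}, it is the space of sequences $(V_j)_{j\in\Z}$ in $\R^k$, modulo $\SL_k(\R)$, such that
\begin{equation}\label{norm}
\det(V_j,\ldots,V_{j+k-1})=1,\qquad V_{j+n}=(-1)^{k-1}V_j .
\end{equation}
The entries of the frieze are the numbers $\det(V_i,\ldots,V_{i+k-2},V_j)$.

A \emph{polygon} is an $n$-periodic sequence of lines $L_j\subset\R^k$, any $k$ consecutive of which span $\R^k$. Rescaling generators of the lines by factors $\lambda_j$ multiplies the $j$th determinant by $\lambda_j\cdots\lambda_{j+k-1}$. This is an automorphism of $(\R^*)^n/\R^*$, since $1+x+\cdots+x^{k-1}$ is a unit in $\Z[x]/(1+x+\cdots+x^{n-1})$. Hence $X_{k,n}$ is the space of polygons modulo $\GL_k(\R)$, and a polygon has only scalar automorphisms. Also, the open subset of the real Grassmannian where the $n$ cyclically consecutive minors do not vanish is
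\begin{equation}\label{grass}
\Pi^\circ_{k,n}(\R)\cong X_{k,n}\times(\R^*)^{n-1}.
\end{equation}
In particular, $X_{k,n}$ is a manifold of dimension $2\delta$.

\subsection{Real friezes and theta characteristics}

Put $\deg z=k$ and $\deg y=m$. Let $\B\subset\C[y,z]$ be the span of the monomials of degree less than $km-n$. For $b\in\B$, consider
\[
P_b=y^k-z^m+b(y,z).
\]
The closure $C_b$ of $\{P_b=0\}$ in the weighted projective plane $\mathbb P(1,k,m)$ has a single point $\infty$ at infinity, and this point is smooth. Thus $C_b$ is an integral curve. Its arithmetic genus is $\delta$.

\begin{defn}[cf.\ \cite{Bea,Pio}]
A \emph{theta characteristic} on $C_b$ is a torsion-free sheaf $F$ of rank one which is isomorphic to $F^\vee=\mathcal Hom(F,\omega_{C_b})$.
\end{defn}

Let $\Theta$ be the space of pairs $(b,F)$. Precisely, it is the fixed scheme of the involution $F\mapsto F^\vee$ on the relative compactified Jacobian \cite{AK} of sheaves with $\chi=0$. It is projective over $\B$. Let $\Theta_0$ be its fibre over $b=0$.

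\begin{thm}\label{homeo}
The scheme $\Theta$ is smooth of complex dimension $\delta$, and there is a homeomorphism
$\Phi\colon\Theta\to X_{k,n}$.
\end{thm}

\subsection{The homotopy type of the variety of real friezes}

Call a set $S\subset\frac{k-1}2+\Z$ \emph{admissible} if it has exactly one element in each class modulo $k$, and
\[
S=-S,\qquad S+m\subset S+k\Z_{\ge0}.
\]
Let $\nu(x)$ be the number of positive multiples of $k$ that are smaller than $x$. With $a,a'$ running over $S$, put
\begin{equation}\label{dim}
d(S)=\sum_{a<a'}\nu(a+a')-\sum_{a\le a'}\nu(a+a'-m).
\end{equation}

\begin{thm}\label{cells}
The variety $X_{k,n}$ is homotopy equivalent to the complex projective variety $\Theta_0$. It is also homotopy equivalent to a CW complex with one cell of dimension $2d(S)$ for each admissible set $S$. In particular, its components are simply connected, and its integral homology is free, with Poincar\'e polynomial $\sum_S q^{2d(S)}$ and total rank
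\begin{equation}\label{count}
\binom{\lfloor k/2\rfloor+\lfloor m/2\rfloor}{\lfloor k/2\rfloor}.
\end{equation}
\end{thm}

By \eqref{grass}, this also gives the homotopy type of $\Pi^\circ_{k,n}(\R)$.

\subsection{Symplectic friezes and Lagrangian configurations}

Let $k=2\ell$. A polygon is a \emph{Lagrangian configuration} \cite{CoOv} if, for some symplectic form on $\R^k$, any $\ell$ consecutive lines span a Lagrangian subspace. Let $Y_{k,n}\subset X_{k,n}$ be the set of classes of such polygons. The space $Y_{4,n}$ is the variety of real tame symplectic $2$-friezes of width $n-5$; see \cite[Theorem~2.3 and Section~5]{MG}.

Define $d'(S)$ by keeping in \eqref{dim} only the terms in which the argument of $\nu$ is even.

\begin{thm}\label{symp}
The space $Y_{k,n}$ is homeomorphic to the fixed locus of $y\mapsto-y$ on $\Theta$. It is homotopy equivalent to a CW complex with one cell of dimension $2d'(S)$ for each admissible set $S$. For real tame symplectic $2$-friezes of even width $w$, the nonzero homology groups are
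\[
H_{2i}(Y_{4,w+5};\Z)=\Z^{\,w+1-4i},\qquad 0\le i\le w/4 .
\]
\end{thm}

\subsection{Constant friezes and positive friezes}

The group $\C^*$ acts on $\Theta$ by $(z,y)\mapsto(\lambda^kz,\lambda^my)$. Its weights on $\B$ are positive. We call a frieze \emph{positive} if $\det(V_{j_1},\ldots,V_{j_k})>0$ whenever $1\le j_1<\cdots<j_k\le n$.

\begin{thm}\label{special}
The map $\Phi$ identifies the fixed points of $\C^*$ with the real friezes having constant rows. The map $b\mapsto\Phi\big(b,\mathcal O((\delta-1)\infty)\big)$ is a homeomorphism from $\B$ onto the space of positive friezes.
\end{thm}

The four theorems are proved in Section~\ref{proofs}.

\section{Examples}\label{exs}

\begin{ex}[Coxeter friezes]
For $k=2$ there are $(n-1)/2$ admissible sets, all with $d(S)=0$. So $X_{2,n}$ has $(n-1)/2$ components, and they are contractible.
\end{ex}

\begin{ex}[plane polygons]
For $k=3$ the admissible sets are $\{0,\pm(m-3s)\}$ with $0\le s\le m/2$. Formula \eqref{dim} gives $\min(s,\lfloor m/3\rfloor-s)$ if $3s<m$, and $s-\lceil m/3\rceil$ otherwise. The Poincar\'e polynomial of $X_{3,n}$ is therefore
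\[
\sum_{0\le j\le m/2}q^{2\lfloor j/3\rfloor}=3+3q^2+3q^4+\cdots .
\]
For $n\ge7$ there are three components, in agreement with \cite{GSV}. They are contractible for $n=7,8$, and a $2$-sphere appears for $n=10$. As $n$ grows, the Betti numbers tend to those found by Saldanha \cite{Sal} for closed locally convex curves on the sphere with a fixed initial frame.
\end{ex}

\begin{ex}[symplectic friezes of width $4$]
Take $k=4$ and $m=5$. We list the admissible sets by their positive elements:
\[
\begin{array}{c|cccccc}
S&\frac12,\frac32&\frac12,\frac52&\frac32,\frac72&\frac52,\frac72&\frac12,\frac{11}2&\frac52,\frac{15}2\\[3pt]\hline
d(S)&0&0&1&1&1&0\\
d'(S)&0&0&0&1&0&0
\end{array}
\]
Thus $X_{4,9}$ has Poincar\'e polynomial $3+3q^2$. The case $k=5$, $m=4$ gives the same answer, as Gale duality \cite{MGOST} requires. The real symplectic $2$-friezes of width $4$ form five components. Four are contractible, and one has the homotopy type of a $2$-sphere.
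\end{ex}

\section{The variety of theta characteristics}\label{theta}

\subsection{Symmetric endomorphisms}

A \emph{triple} $(E,Q,\varphi)$ consists of a vector bundle $E$ of rank $k$ on the $z$-line, a nondegenerate symmetric form $Q$ on $E$, and a $Q$-symmetric endomorphism $\varphi$ with $\det(y-\varphi)=P_b$ for some $b\in\B$. The next lemma is the classical link between theta characteristics and symmetric determinants \cite{Bea}.

\begin{lem}\label{triples}
The points of $\Theta$ correspond to the isomorphism classes of algebraic triples, and also to those of holomorphic triples. The algebraic correspondence holds for deformations over local Artinian $\C$-algebras.
\end{lem}

\begin{proof}
An isomorphism $F\cong F^\vee$ is a perfect pairing $F\times F\to\omega$. It is symmetric because $F$ has rank one. It is unique up to a scalar, hence up to an automorphism of $F$. Let $E$ be the direct image under $z$ of the restriction of $F$ to the affine curve. Put $Q(u,v)\,dz=\operatorname{Tr}(uv)$, and let $\varphi$ be multiplication by $y$. By duality for the finite map $z$, triples correspond in this way to rank one torsion-free sheaves with a perfect pairing on the affine curve.

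It remains to extend such a sheaf over $\infty$. Let $\zeta$ be a local coordinate there. On a punctured neighbourhood, the equation $u\cdot u=d\zeta$ defines a section $u$ up to sign. Either $u$ or $\zeta^{1/2}u$ is single-valued, and we use it as a generator at $\infty$. The second case gives $F^\vee\cong F(\infty)$, which is impossible since $\chi(F^\vee)=-\chi(F)$. The first gives the unique extension with a perfect pairing. This extension is algebraic by GAGA.

Over an Artinian algebra $A$ the argument is the same, because a unit of $A$ or of $A((\zeta))$ is a square as soon as its reduction is.
\end{proof}

\subsection{Fixed points}

The affine ring of $C_0$ is $R=\C[t^k,t^m]$, where $z=t^k$ and $y=t^m$. For an admissible set $S$, define a triple by
\[
E_S=\bigoplus_{a\in S}\C[z]\,t^a,\qquad \varphi=t^m,\qquad
Q(t^a,t^{a'})=\begin{cases}z^{(a+a')/k}&\text{if $k$ divides $a+a'$},\\0&\text{otherwise.}\end{cases}
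\]

\begin{lem}\label{fixed}
The map $S\mapsto E_S$ is a bijection from the admissible sets to the fixed points of $\C^*$ in $\Theta$. Their number is \eqref{count}.
\end{lem}

\begin{proof}
A fixed point lies over $b=0$, and its module $E$ is graded. We shift the grading by a half-integer so that $Q$ has degree zero. A graded torsion-free $R$-module of rank one is spanned by powers of $t$. The degrees of a homogeneous $\C[z]$-basis form a set $S$ with one element in each class modulo $k$. Stability under $t^m$ means $S+m\subset S+k\Z_{\ge0}$, and the nondegeneracy of $Q$ gives $S=-S$. These conditions force $S\subset\frac{k-1}2+\Z$. The module determines $S$ up to translation, so it determines the symmetric set $S$.

Order $S$ cyclically by $a_i+m=a_{i+1}+kp_i$. The integers $p_i\ge0$ have sum $m$, and they determine $S$. They describe a necklace with $k$ black and $m$ white beads. The condition $S=-S$ says that this necklace has an axis of symmetry. The axis is unique by coprimality, and it passes through one bead of each colour that occurs an odd number of times. Choosing the beads on one side of the axis gives \eqref{count}.
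\end{proof}

The number \eqref{count} also counts self-conjugate $(k,m)$-cores \cite{FMS}.

\subsection{Tangent spaces}

\begin{prop}\label{tangent}
The scheme $\Theta$ is smooth of dimension $\delta$. The action of $\C^*$ on the tangent space at $E_S$ has $d(S)$ negative weights. If $k$ is even, $d'(S)$ of these weights are even.
\end{prop}

\begin{proof}
Let $E=E_S$. Denote by $\Sym\cong S^2E$ and $\Alt\cong\Lambda^2E$ the graded $\C[z]$-modules of symmetric and skew endomorphisms. We identify $R$ with the polynomials of degree less than $k$ in $y$. The largest integer outside the semigroup generated by $k$ and $m$ is $km-n=2\delta-1$. Hence
\[
R=\B\oplus\mathfrak c,\qquad \mathfrak c=t^{2\delta}\C[t].
\]
The pair $(E,Q)$ has no nontrivial deformations. So a deformation of the triple is a deformation of $\varphi$ in $\Sym$, with characteristic polynomial in $P_0+\B$, modulo isometries. Up to sign, the differential of the characteristic polynomial is
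\[
\beta\colon\Sym\to R,\qquad \beta(A)=\tr\big(A\adj(y-\varphi)\big).
\]

We claim that the image of $\beta$ contains $\mathfrak c$; compare \cite{FGS}. Write $uv=\langle u,v\rangle\,dz/\partial_yP_0$. Then $\langle\,,\rangle\colon E\times E\to R$ is a perfect pairing. At a simple eigenvalue $y$, the spectral projector is $\adj(y-\varphi)/\partial_yP_0$. It follows that $\langle u,v\rangle=Q(u,\adj(y-\varphi)v)$. The image of $\beta$ is thus spanned by the values of all $R$-linear maps $E\to R$. If $a=\min S$ and $c\in\mathfrak c$, multiplication by $ct^{-a}$ is such a map, and it sends $t^a$ to $c$. This proves the claim.

So $\Sym\to R/\B$ is onto. Any lift of a deformation through a small extension can therefore be corrected to have characteristic polynomial in $P_0+\B$. This shows that $\Theta$ is smooth at $E_S$. Every point of $\Theta$ tends to a fixed point as $\lambda\to0$, because $\Theta\to\B$ is proper. The singular locus is closed and invariant, so it is empty.

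The map $\Alt\to\Sym$, $\xi\mapsto[\xi,\varphi]$, is injective, since $\varphi$ has simple eigenvalues for $z\ne0$. The tangent space is
\[
T=\ker(\Sym\to R/\B)\,\big/\,[\Alt,\varphi].
\]
Let $T_j$ be the part of $T$ coming from $\Sym_{m+j}$. It has weight $-j$, and
\begin{equation}\label{Tj}
\dim T_j=\dim\Sym_{m+j}-\dim\Alt_j-\dim\mathfrak c_{km+j}.
\end{equation}
With $e(q)=\sum_{a\in S}q^a$, this reads
\[
\sum_j\dim T_j\,q^j=\frac{(q^{-m}-1)\,e(q)^2+(q^{-m}+1)\,e(q^2)}{2(1-q^k)}-\frac{q^{1-n}}{1-q}.
\]
Since $S=-S$, we have $e(q)=k+O((q-1)^2)$. The limit at $q=1$ is then $(km-n+1)/2=\delta$. Every component contains a fixed point, so it has dimension $\delta$.

For $j>0$, the last term of \eqref{Tj} is $1$. For large $j$ we have $T_j=0$. After inverting $z$ the dimensions become $k$-periodic in $j$, so for all $j$
\[
\dim\Sym[z^{-1}]_{m+j}-\dim\Alt[z^{-1}]_j=1.
\]
Subtracting this from \eqref{Tj}, we find for $j>0$
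\[
\dim T_j=\#\{a<a',\ l\ge1: a+a'-lk=j\}-\#\{a\le a',\ l\ge1: a+a'-m-lk=j\}.
\]
The sum over $j>0$ is $d(S)$. For even $k$, the sum over even $j>0$ is $d'(S)$.
\end{proof}

\section{From theta characteristics to polygons}\label{forward}

\subsection{Harmonic maps}\label{dict}

We recall a standard dictionary. Let $\Pc$ be the symmetric space of Euclidean metrics of volume one on $\R^k$. A map $f\colon\C\to\Pc$ is a metric on the trivial bundle with fibre $\R^k$. The trivial connection splits as
\[
D=\nabla+\psi,\qquad \psi=-\tfrac12f^{-1}df=\varphi\,dz+\bar\varphi\,d\bar z,
\]
where $\nabla$ preserves $f$ and $\psi$ is symmetric. The complexified bundle $E$ has the holomorphic structure $\nabla^{0,1}$, and the bilinear extension $Q$ of $f$ is holomorphic. The map $f$ is harmonic exactly when $\varphi$ is holomorphic.

Conversely, take a triple. A Hermitian metric $h$ on $E$, with Chern connection $\nabla$, is \emph{harmonic} if $D=\nabla+\varphi\,dz+\varphi^*d\bar z$ is flat. It is \emph{compatible} if $Q\colon E\to E^*$ is an isometry. For such a metric, the formula $h(u,v)=Q(u,\bar v)$ defines a real structure on $E$, preserved by $\nabla$ and by $D$. The real flat sections form a space $\R^k$. Since $\tr\varphi=0$, the metric $h$ gives a harmonic map $\C\to\Pc$. By (A1), every triple has a compatible harmonic metric.

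\subsection{Behaviour at infinity}

On the universal cover of $\C^*$, write $z=re^{2\pi ix/n}$ and $\tau=r^{n/k}$. For $j\in\Z$, put
\[
y_j^0=e^{-2\pi ij/k}z^{m/k},\qquad \rho_j=-\frac{2k}n\,\tau\cos\frac{2\pi(x-j)}k .
\]
These functions depend only on $j$ modulo $k$. They satisfy $d\rho_j=-2\re(y_j^0\,dz)$ and $\rho_1+\cdots+\rho_k=0$. Note that $\rho_j$ increases with the distance from $x$ to $j+k\Z$.

By the definition of $\B$, the eigenvalues of $\varphi$ are $y_j=y_j^0+O(r^{-1-1/k})$. So $-2\re(y_j\,dz)$ has a primitive $\tilde\rho_j=\rho_j+O(r^{-1/k})$. We call a quantity \emph{negligible} if it is $O(e^{-c\tau})$ for some $c>0$.

\begin{lem}\label{frame}
A triple has only one compatible harmonic metric. For large $r$ there is a real frame $(e_j)_{j\in\Z/k}$ such that
\[
h(e_i,e_j)-\delta_{ij}\qquad\text{and}\qquad De_j+d\tilde\rho_j\,e_j
\]
are negligible. The constants are locally uniform in $b$.
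\end{lem}

\begin{proof}
Let $h$ be any compatible harmonic metric. Choose eigenvectors $u_j$ of $\varphi$ with $Q(u_i,u_j)=\delta_{ij}$. The spectral projectors are $\pi_j=Q(\,\cdot\,,u_j)u_j$. Apply (A3) to a disc of radius $\varepsilon r$ about $z$, with $\varepsilon$ small and fixed. It shows that $\pi_j-\pi_j^*$ and $\nabla\pi_j$ are negligible.

We have $\pi_j^*\bar u_j=\bar u_j$ and $\pi_j\bar u_j=|u_j|^2u_j$. As $|\bar u_j|=|u_j|$, it follows that $|u_j|-1$ and $\bar u_j-u_j$ are negligible. Moreover, $Q(\nabla u_j,u_j)=0$, so $\nabla u_j=(\nabla\pi_j)u_j$ is negligible. Take $e_j=\re u_j$.

If $h'$ is a second compatible harmonic metric, the frame $(u_j)$ is asymptotically orthonormal for both. By (A2) and the maximum principle, $\tr(h^{-1}h')\le k$ everywhere. Since $\det(h^{-1}h')=1$, we get $h=h'$.
\end{proof}

On the ray $x=j$, the function $\rho_j$ is strictly the smallest of $\rho_1,\ldots,\rho_k$. By (A5), there is a unique real flat section $V_j$ such that, on this ray,
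\begin{equation}\label{asym}
V_j=e^{\rho_j}\big(e_j+o(1)\big).
\end{equation}
The line $L_j=\R V_j$ consists of the flat sections that are $O(e^{\rho_j})$ on the ray. As for the subdominant solutions of a differential equation \cite{Sib}, the asymptotic formula extends to a large sector.

\begin{lem}\label{sector}
Formula \eqref{asym} holds uniformly for $|x-j|\le k/2$.
\end{lem}

\begin{proof}
Fix a direction $x_0$. On the ray $x=x_0$, apply (A5) in the frame $(e^{\tilde\rho_i-\rho_i}e_i)$. We obtain
\begin{equation}\label{local}
V_j=\sum_{i\in I}\alpha_ie^{\tilde\rho_i}e_i+O\big(e^{(\mu-c)\tau}\big).
\end{equation}
Here $c>0$, the constants $\alpha_i$ are not all zero, and $I\subset\Z/k$ is the set of indices with $\rho_i=\mu\tau$ on the ray. This set has at most two elements.

Now transport $V_j$ along circular arcs $|x-x_0|\le\varepsilon$, starting from points $z_0$ of the ray. In the frame $(e^{\tilde\rho_i(z)-\tilde\rho_i(z_0)}e_i)$, the connection matrix is $e^{C\varepsilon\tau}$ times a negligible quantity. So for small $\varepsilon$, formula \eqref{local} holds on the sector $|x-x_0|\le\varepsilon$. Its error term is then exponentially smaller than each $e^{\rho_i}$, $i\in I$.

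In particular, \eqref{asym} holds near $x=j$. Suppose that it holds locally uniformly on $[j,x_0)$, where $x_0\le j+k/2$. Comparing with \eqref{local} just before $x_0$ gives $j\in I$ and $\alpha_j=1$. Suppose that $I$ has a second element $i$. Then $x_0<j+k/2$, since $\rho_j$ is strictly the largest at $j+k/2$. At $x_0$, the function $\rho_j$ increases with $x$ and $\rho_i$ has the opposite slope. So $\rho_i>\rho_j$ just before $x_0$, which forces $\alpha_i=0$. Thus \eqref{asym} holds near $x_0$. The same argument applies for $x<j$.
\end{proof}

In every direction, Lemma~\ref{sector} applies to $k$ consecutive values of $j$. The corresponding vectors $e^{-\rho_j}V_j$ are asymptotically orthonormal. Hence
\begin{equation}\label{pm}
\det(V_j,\ldots,V_{j+k-1})=\pm1,\qquad V_{j+n}=\pm V_j .
\end{equation}
The second equality holds because $x=j$ and $x=j+n$ are the same ray in $\C$. So $(L_j)$ is a polygon, and we have defined a map $\Phi\colon\Theta\to X_{k,n}$.

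\subsection{Injectivity and continuity}

\begin{prop}\label{inj}
The map $\Phi$ is injective and continuous.
\end{prop}

\begin{proof}
Suppose that two triples have the same image. Identify their spaces of flat sections so that the polygons and the unoriented volumes agree. By \eqref{pm} and Section~\ref{poly}, the vectors $V_j$ then agree up to sign. By Lemma~\ref{sector}, the distance between the two harmonic maps tends to zero at infinity. This distance is subharmonic by (A4), so it vanishes. The holomorphic triples are therefore isomorphic, and Lemma~\ref{triples} gives injectivity.

Consider now a convergent sequence in $\Theta$. The universal sheaf gives a holomorphic family of triples near the limit. Trivialize this family over a large closed disc in the $z$-line. On the boundary circle, the harmonic metrics are uniformly bounded by the proof of Lemma~\ref{frame}. By (A2), they are uniformly bounded inside. Their inverses are bounded too, since $\det h=|\det Q|$. By compactness and uniqueness, the metrics converge smoothly on compact sets to the metric of the limit triple.

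On the ray $x=j$, the error terms of Lemma~\ref{frame} converge pointwise and have a common integrable bound. By (A5), the lines $L_j$ converge.
\end{proof}

\section{From polygons to theta characteristics}\label{back}

In this section we prove that $\Phi$ is onto. Fix a sequence $(V_j)$ satisfying \eqref{norm}.

\subsection{An approximate solution}

We first build a moving frame of $\R^k$. On the sector $|x-j-\frac{k-1}2|\le\frac14$, take
\[
e_i=e^{-\rho_i}V_i,\qquad j\le i\le j+k-1 .
\]
By \eqref{norm}, the vector $W_j=(-1)^{k-1}V_{j+k}-V_j$ lies in the span of $V_{j+1},\ldots,V_{j+k-1}$. On the next sector, $|x-j-\frac k2|\le\frac14$, replace $e_j$ by
\[
e^{-\rho_j}\big(V_j+\chi(x-j-k/2)\,W_j\big).
\]
Here $\chi$ is a fixed smooth function, equal to $0$ near $-\frac14$ and to $1$ near $\frac14$. On this sector $\rho_j$ is strictly the largest exponent, so $e^{-\rho_j}W_j$ has negligible coordinates in the frame.

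These frames have volume one and fit together up to signs and order. Declaring them orthonormal defines a map $g$ from $\{r\ge1\}$ to $\Pc$. Extend it smoothly to $\C$. In these frames
\begin{equation}\label{model}
D=d-\diag(d\rho_i)+\text{a negligible term},
\end{equation}
and the derivatives of the last term are also negligible. Since the $\rho_i$ are harmonic functions, the tension field of $g$ is negligible.

\subsection{An exact solution}

We use the energy argument of Simpson \cite{Sim}. Coprimality plays the role of stability. All norms below are taken with respect to $g$.

\begin{prop}\label{exist}
There is a harmonic map $f=ge^{\xi}\colon\C\to\Pc$, where $\xi$ is a $g$-symmetric traceless endomorphism, such that $|\xi|$ is bounded and $|D\xi|\in L^2(\C)$.
\end{prop}

\begin{proof}
By (A4), there is a harmonic map $ge^\xi$ on the disc $\{r\le N\}$ with $\xi=0$ on the boundary. We bound $\xi$ by constants that do not depend on $N$.

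Let $\mathcal E(s)=\int|\psi|^2$ be the energy of the map $ge^{s\xi}$. Direct differentiation gives
\[
\mathcal E''(s)=\frac12\int|D\xi|^2_{ge^{s\xi}}\ge\frac12\int e^{-2s|\xi|}\,|D\xi|^2 .
\]
Since $\mathcal E'(1)=0$, we have $\mathcal E(1)\le\mathcal E(0)$. The derivative $\mathcal E'(0)$ is, up to a constant factor, the pairing of $\xi$ with the tension field of $g$. Taylor's formula now gives
\begin{equation}\label{energy}
\int\frac{|D\xi|^2}{1+|\xi|}\le C\int e^{-c\tau}|\xi| .
\end{equation}

Next, for every symmetric traceless $\eta$ and every large $r$,
\begin{equation}\label{wirt}
\int_0^n|\eta|^2\,dx\le Cr^2\int_0^n|D\eta|^2\,dx .
\end{equation}
Indeed, $|D\eta|^2=|\nabla\eta|^2+|[\psi,\eta]|^2$. By \eqref{model}, the second term controls the off-diagonal entries of $\eta$, because $|d\rho_i-d\rho_j|\ge cr^{m/k}$ for $i\not\equiv j$. One turn around the origin shifts the indices of the diagonal entries by $n$. Since $n$ is coprime to $k$, these entries join into a single $kn$-periodic function of $x$. It has mean zero because $\tr\eta=0$. Wirtinger's inequality bounds it by the first term. The negligible errors are absorbed for large $r$.

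Apply \eqref{wirt} to $\eta=(1+|\xi|^2)^{-1/4}\xi$. It satisfies $|\eta|^2\ge|\xi|-1$ and $|D\eta|^2\le C|D\xi|^2/(1+|\xi|)$. Let $U(r)$ be the mean of $|\xi|$ on the circle of radius $r$. For every sufficiently large $r_1$, inequality \eqref{energy} gives
\[
\int_{r_1}^N(U-1)_+\,\frac{dr}r\le C\int_0^Ne^{-c\tau}\,U\,r\,dr ,
\]
with $C$ independent of $r_1$. Fix $r_1$ so that $Cr^2e^{-c\tau}\le\frac12$ for $r\ge r_1$. Put $U_1=\max_{r\le r_1}U$. Absorbing part of the right-hand side, we get
\[
\int_{r_1}^N(U-1)_+\,\frac{dr}r\le C_1(1+U_1).
\]

By (A4), we have $\Delta|\xi|\ge-Ce^{-c\tau}$. Hence $U'\ge-C_2$, and so $U(r)\ge U_1-C_2r$ for $r\ge r_1$. Fix $r_2$ with $\log(r_2/r_1)=2C_1$. For $N\ge r_2$ we obtain
\[
2\,(U_1-C_2r_2-1)\le1+U_1 .
\]
This bounds $U_1$. The function $|\xi|+Cr^2$ is subharmonic, so $|\xi|$ is bounded on $\{r\le r_1/2\}$.

Outside this disc, the equation $\Delta v=-Ce^{-c\tau}$ has a bounded positive radial solution. The maximum principle, applied to $|\xi|-v$, bounds $|\xi|$ everywhere. Then \eqref{energy} bounds $\int|D\xi|^2$. By (A4), we can pass to the limit along a sequence $N\to\infty$.
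\end{proof}

\subsection{The spectral curve}

\begin{prop}\label{surj}
The map $\Phi$ is surjective.
\end{prop}

\begin{proof}
Let $(E,Q,\varphi)$ be the holomorphic data of the map $f$ of Proposition~\ref{exist}. We have
\[
e^{\xi}\,\psi_f\,e^{-\xi}=\psi_g-\tfrac12D(e^\xi)\,e^{-\xi}.
\]
By \eqref{model}, $\varphi$ is therefore conjugate, for $r\ge1$, to $\diag(y_j^0)$ plus a matrix whose norm is in $L^2$. Every eigenvalue of $\varphi$ differs from one of the $y_j^0$ by at most this norm.

The coefficients of $\det(y-\varphi)$ are entire functions. The previous bound and the sub-mean value inequality show that they have polynomial growth, so they are polynomials. An eigenvalue is then a Puiseux series at infinity. Since $1/r$ is not in $L^2$ near infinity, this series is $y_j^0+o(1/r)$ for some $j$. Its continuations around infinity give all $k$ values of $j$, by coprimality. Thus the eigenvalues are $y_j^0(1+o(r^{-n/k}))$. This says that $\det(y-\varphi)-P_0$ has degree less than $km-n$, that is, it belongs to $\B$.

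So $(E,Q,\varphi)$ is a holomorphic triple, and it defines a point of $\Theta$ by Lemma~\ref{triples}. On the ray $x=j$, the $g$-norm of $V_j$ is $e^{\rho_j}$. Its $f$-norm is $O(e^{\rho_j})$, because $\xi$ is bounded. Hence $L_j=\R V_j$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proofs of Theorems \ref{homeo} and \ref{cells}}

By Propositions~\ref{tangent}, \ref{inj} and~\ref{surj}, the map $\Phi$ is a continuous bijection between manifolds of real dimension $2\delta$. By invariance of domain, it is a homeomorphism.

The variety $\Theta$ is smooth and projective over $\B$. It therefore has an equivariant closed embedding into the product of $\B$ and a projective space. The Hamiltonian of $S^1\subset\C^*$ is proper and bounded below on $\Theta$, because the weights on $\B$ are positive. Its critical points are the fixed points, which are isolated by Lemma~\ref{fixed}. By \cite{Fra}, it is a Morse function, and its index at a fixed point is twice the number of negative weights. Proposition~\ref{tangent} gives the stated cells.

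Finally, $\Theta_0$ is the set of points having a limit as $\lambda\to\infty$. For a smooth quasi-projective variety with proper fixed locus, in which all limits as $\lambda\to0$ exist, this set is a deformation retract \cite[Section~1]{HRV}.\qed

\subsection{Proof of Theorem \ref{symp}}

Here $k=2\ell$, and $m$ and $n$ are odd. The element $-1\in\C^*$ acts by $\varphi\mapsto-\varphi$. This does not change the harmonic metric, and it replaces the flat bundle by its dual. By Lemma~\ref{sector}, the flat covectors of fastest decay on the ray $x=j$ are those that annihilate $V_{j-\ell+1},\ldots,V_{j+\ell-1}$. So a polygon is fixed exactly when there is a nondegenerate bilinear form $\omega$ with
\[
\omega(V_i,V_j)=0\qquad\text{for } |i-j|<\ell .
\]

The transpose of $\omega$ has the same property. Since a polygon has only scalar automorphisms, this transpose is $\epsilon\omega$ with $\epsilon=\pm1$. The numbers $c_j=\omega(V_j,V_{j+\ell})$ are nonzero and $n$-periodic. By \eqref{norm}, $V_j+V_{j+k}$ lies in the span of the intermediate vectors. Pairing with $V_{j+\ell}$ gives $c_{j+\ell}=-\epsilon c_j$. As $n$ is odd, $\epsilon=-1$. Thus $Y_{k,n}$ is the image of the fixed locus of $-1$.

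This fixed locus is a smooth closed invariant subvariety of $\Theta$ containing every $E_S$. Its tangent space at $E_S$ is the sum of the even weight spaces. The Morse function above gives the cells of dimension $2d'(S)$.

Now let $k=4$ and $m=w+1$. The symmetric necklaces of Lemma~\ref{fixed} are $(p,s,p',s)$, with $p>p'\ge0$ and $p+p'+2s=m$. Write $p-p'=2j+1$. The pairs $(j,s)$ then run over all nonnegative integers with $j+s\le w/2$, and
\[
S=\big\{\pm\tfrac12(m-4p),\ \pm\tfrac12(m-4p')\big\}.
\]
The only positive even sum $a+a'$ is $4j+2$. The only odd sum that can exceed $m$ is $4p-m=m+4(j-s)+2$. Hence
\[
d'(S)=j-\max(0,j-s)=\min(j,s).
\]
For $0\le i\le w/4$, there are $w+1-4i$ pairs with $\min(j,s)=i$.\qed

\subsection{Proof of Theorem \ref{special}}

The map $t^a\mapsto e^{2\pi ia/n}t^a$ is an automorphism of $E_S$ covering a rotation of the $z$-line by the angle $\pm2\pi k/n$. It preserves $Q$ and $\varphi\,dz$, hence the harmonic metric. It acts on the flat sections with eigenvalues $e^{2\pi ia/n}$, $a\in S$, as one sees at $z=0$. It shifts the lines $L_j$ by $\pm k$ steps. A power of it shifts them by one step, so the frieze $\Phi(E_S)$ has constant rows.

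A complex polygon that is equivalent to its shift is the orbit of a line under a projective transformation of order $n$. It is determined by the $k$ distinct eigenvalues, up to a common factor, that is, by a necklace with $k$ black and $m$ white beads. For a real polygon this necklace is symmetric. By Lemma~\ref{fixed} and the injectivity of $\Phi$, all real friezes with constant rows have been obtained.

The form $dz/\partial_yP_b$ trivializes $\omega$ on the affine curve, so $\mathcal O((\delta-1)\infty)$ is a theta characteristic. These sheaves form a section of $\Theta\to\B$. As $\dim\B=\delta$, this section is a component of $\Theta$. Its fixed point has $E=R$, so $S$ is an arithmetic progression of step $m\equiv-k\pmod n$. The eigenvalues of the shift by one step then form a geometric progression of ratio $e^{2\pi i/n}$. By Vandermonde's formula, the minors of the polygon are proportional to
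\[
\prod_{\alpha<\beta}\sin\frac{\pi(j_\beta-j_\alpha)}n>0 .
\]
The positive friezes form a connected component of $X_{k,n}$, since the totally positive Grassmannian is a component of $\Pi^\circ_{k,n}(\R)$ \cite{Pos}. This component is therefore the image of the section.\qed

\section{Further investigations}\label{further}

We have assumed throughout that $k$ and $n$ are coprime. Otherwise the curves $C_b$ have several points at infinity, inequality \eqref{wirt} fails, and friezes are no longer the same as polygons. In particular, symplectic $2$-friezes of odd width are not covered.

\begin{open}
Determine the homology of the real frieze varieties when $\gcd(k,n)>1$.
\end{open}

The $2$-friezes of type $\mathrm G_2$ proposed in \cite{MG} are a natural next case.

\begin{open}
When the period is coprime to $6$, does the variety of real friezes of type $\mathrm G_2$ have a cell structure with one even cell for each constant frieze?
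\end{open}

\appendix
\section{Analytic results used in the paper}\label{app}

A Higgs bundle on a plane domain is a holomorphic bundle $E$ with a holomorphic endomorphism $\varphi$. Harmonic and compatible metrics are defined in Section~\ref{dict}.

\medskip\noindent\textbf{(A1) Existence} (Li--Mochizuki \cite{LM}). Suppose that $\varphi$ is symmetric for a nondegenerate holomorphic symmetric form, and that it has simple eigenvalues at some point. Then there is a compatible harmonic metric.

\medskip\noindent\textbf{(A2) Comparison} (Simpson \cite[Lemma~3.1]{Sim}). Let $h$ be a harmonic metric and $h_0$ any metric on the same Higgs bundle. Let $K_0$ be the curvature of the connection $D$ built from $h_0$. Then
\[
\Delta\log\tr(h_0^{-1}h)\ge-C|K_0|_{h_0}.
\]
We also use the usual elliptic compactness. If the fields $\varphi$ converge, and the harmonic metrics and their inverses are locally uniformly bounded, then a subsequence of the metrics converges smoothly on compact sets.

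\medskip\noindent\textbf{(A3) Decoupling} (Mochizuki \cite[Section~2]{Moc2}). Consider a Higgs bundle with a harmonic metric on the unit disc. Suppose that its $k$ eigenvalues stay within $M/100$ of $k$ constants whose smallest mutual distance is $M\ge1$, and that they are bounded by $AM$. Then, on the disc of radius $\frac12$, the spectral projectors satisfy
\[
|\pi_j-\pi_j^*|+|\nabla\pi_j|\le Ce^{-cM},
\]
where $C,c>0$ depend only on $k$ and $A$.

\medskip\noindent\textbf{(A4) Harmonic maps to $\Pc$.} The Dirichlet problem on a disc has a smooth solution for all smooth boundary values \cite{Ham}. If $f$ is harmonic and $g$ is smooth, then $\Delta\operatorname{dist}(f,g)\ge-|\text{tension of }g|$ in the sense of distributions \cite{SY}. A locally bounded sequence of harmonic maps has a subsequence converging smoothly on compact sets, by the gradient estimate of \cite{Che}.

\medskip\noindent\textbf{(A5) Levinson's theorem} \cite[Chapter~3, Section~8]{CL}. Consider the system $v'=(\diag(\mu_i)+A(\tau))v$, where the $\mu_i$ are real constants and $A=O(e^{-c\tau})$. It has a basis of solutions $e^{\mu_i\tau}(\mathbf e_i+O(e^{-c'\tau}))$, where $(\mathbf e_i)$ is the standard basis and $c'>0$. If $\mu_j$ is strictly the smallest exponent, the $j$th solution is unique. It is then given by a Volterra equation from infinity, so it depends continuously on $A\in L^1$.

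\end{document}
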